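\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\bS}{\mathbb S^2}
\newcommand{\bn}{\boldsymbol n}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\scri}{\Im^+}
\newcommand{\hor}{\mathfrak H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\sO}{\mathsf O}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\tM}{\widetilde M}
\newcommand{\tg}{\widetilde g}
\newcommand{\tP}{\widetilde P}
\newcommand{\tG}{\widetilde G}
\newcommand{\tf}{\widetilde f}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
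\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The modular Hamiltonian in asymptotically flat spacetimes\\ without Huygens' principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract}.
We study the massless, conformally coupled scalar field on a four-dimensional asymptotically flat spacetime, in the state induced by the vacuum at future null infinity $\scri$. Dappiaggi, Morinelli, Morsella and Ranallo computed the modular Hamiltonian of deformed light cones on backgrounds conformal to Minkowski spacetime. We dispense with conformal flatness. Under the Bondi fall-off conditions, the real subspace of every open future set coincides with that of its shadow on $\scri$, provided that sources decaying like $r^{-4}$ emit a finite mean number of quanta. The same identity holds on every spacetime with a regular timelike infinity. The modular Hamiltonian is then a direct integral of those of the $U(1)$-current. The exponent $4$ is optimal: we construct a spacetime on which the state exists and all sources decaying like $r^{-p}$, $p>4$, emit finitely many quanta, but the formula fails for every deformed cone. We also prove the corresponding formula for the Unruh state on Schwarzschild and on all subextremal Kerr spacetimes, with arbitrary continuous cuts of the horizon and of null infinity. As an application we obtain the relative entropy of coherent states and the quantum null energy condition for the bulk algebras.\par}

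\tableofcontents

\section{Introduction}

In the algebraic approach to quantum field theory, many questions about entropy and energy are questions about modular operators. Local algebras admit no density matrices, and it is through modular theory that Araki's relative entropy \cite{Ar} is defined. Explicit modular operators are rare, and most of them are generated by a spacetime symmetry, as in the Bisognano--Wichmann theorem \cite{BW}. Regions bounded by a cut of a null hypersurface are an exception. Their modular group is expected to dilate each null generator about the cut, even when no symmetry does so \cite{Wa,CTT}. For the free field and a null plane this was proved in \cite{MTW}. The resulting half-sided modular inclusions are the input for the proofs of the quantum null energy condition (QNEC) in \cite{CF,HL,Fa}.

A curved spacetime $(M,g)$ has in general no vacuum. If it is asymptotically flat, a substitute is obtained from future null infinity $\scri\simeq\RR\times\bS$. One sends a test function $f$ to the radiation field $\Upsilon f$ which it emits, and pulls back the vacuum of a boundary theory made of one $U(1)$-current for each generator of $\scri$ \cite{DMP06,Mo06,Mo08}. A region $\sO\subset M$ thus determines a real subspace $N(\sO)$ of the boundary one particle space $\cH$. This is to be compared with the subspaces $H(\sS_C)$ of the half-strips $\sS_C=\{u>C(\bn)\}\subset\scri$, whose modular data are explicit.

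For $(M,g)=(\RR^4,\chi^2\eta)$, with $\eta$ the Minkowski metric, Dappiaggi, Morinelli, Morsella and Ranallo \cite[Sect.~4.4]{DMMR} associate a deformed cone $\sV_C\subset M$ to every continuous cut $C$ and prove that
\begin{equation}\label{eq:intro}
N(\sV_C)=H(\sS_C),\qquad
\log\Delta_{N(\sV_C)}=\int_{\bS}^\oplus\log\Delta_{H^{(1)}(C(\bn),\infty)}\,d\bn ,
\end{equation}
where $H^{(1)}$ is the net of the $U(1)$-current. Their argument rests on the flat propagator and on Huygens' principle. They leave open the extension to spacetimes which are asymptotically flat in the sense of Friedrich \cite{Fr}, and to Schwarzschild spacetime.

We settle both cases, and we determine how far \eqref{eq:intro} extends. Huygens' principle is replaced by a finiteness condition $(\mathrm F_p)$: every source which decays like $r^{-p}$ towards a compact portion of $\scri$ has its radiation field in $\cH$. In physical terms, it emits a finite mean number of quanta. The condition becomes weaker as $p$ grows. Our results are the following.
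\begin{enumerate}
\item Equation \eqref{eq:intro} holds under $(\mathrm F_3)$, and under $(\mathrm F_4)$ if the metric has the Bondi fall-off. More generally, $N(\sO)=H(I^+(\sO)\cap\scri)$ for every open future set $\sO$ (Theorem~\ref{thm:main}). This covers all spacetimes with a regular timelike infinity, in particular those of \cite{Fr} and of \cite{DMMR}.
\item The analogue of \eqref{eq:intro} holds for the Unruh state on every subextremal Kerr spacetime, with one cut on null infinity and one on the horizon (Theorem~\ref{thm:kerr}).
\item One could hope that \eqref{eq:intro} holds whenever the bulk state is defined. This is false, even if one assumes the Bondi fall-off and $(\mathrm F_p)$ for all $p>4$ (Theorem~\ref{thm:counter}). Hence the exponent $4$ is optimal.
\end{enumerate}

After \cite{DMMR}, the closest earlier result is due to G\'erard and Wrochna \cite{GW}. They use the characteristic Cauchy problem to show that traces of solutions are dense on an entire light cone, which corresponds to the case $\sO=M$ with a regular timelike infinity. The idea of reading off a bulk modular group from a light cone appears in \cite{BM}, and the uniqueness of modular flows acting locally on a null boundary is studied in \cite{SS}. The modular theory of algebras localized on a horizon or at null infinity is treated in \cite{SV,RV}. In perturbative gravity around Minkowski and Schwarzschild spacetimes, a bulk wedge is reconstructed in \cite{CPST} from an algebra at a cut which includes a regularized Bondi mass. Our counterexample uses the relation between late time tails and Newman--Penrose type charges \cite{NP}, developed for dynamical backgrounds by Luk and Oh \cite{LO}. It also uses the fact that curvature coupling can produce growing modes, cf.\ \cite{LV}.

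Section~\ref{sec:prel} fixes conventions and the class of spacetimes. Section~\ref{sec:fields} introduces the two field theories and condition $(\mathrm F_p)$. The three results above are proved in Sections~\ref{sec:main}, \ref{sec:kerr} and~\ref{sec:counter}, and they are followed by a short outlook. A tail estimate is deferred to Appendix~\ref{app:tail}.

\section{Preliminaries}\label{sec:prel}

Functions on spacetime and on its boundary are real valued.

\subsection{Standard subspaces}

We refer to \cite[Ch.~2]{Lo08}. A closed real subspace $H$ of a complex Hilbert space is \emph{standard} if $H+iH$ is dense and $H\cap iH=\{0\}$. We write $H'$ for its symplectic complement and $\Delta_H$ for its modular operator. For standard subspaces $K\subset H$ one has
\begin{equation}\label{eq:takesaki}
\Delta_H^{it}K=K\ \text{ for all }t\in\RR\quad\Longrightarrow\quad K=H .
\end{equation}
The inclusion is \emph{half-sided modular} if $\Delta_H^{-it}K\subset K$ for $t\ge0$.

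The Weyl operators on Fock space satisfy $W(h)W(k)=e^{-i\im\langle h,k\rangle}W(h+k)$, and the vacuum is $\omega(W(h))=e^{-\|h\|^2/2}$. We set $R(H)=\{W(h):h\in H\}''$. For standard $H$, the vacuum modular operator of $R(H)$ is the second quantization of $\Delta_H$.

\subsection{The $U(1)$-current}

Let $\cH^{(1)}=L^2(\RR_+,2E\,dE)$. The Fourier transform $\hat h(E)=(2\pi)^{-1/2}\int h(u)e^{iEu}du$ embeds $\cC_0^\infty(\RR)$ densely in $\cH^{(1)}$, and
\begin{equation}\label{eq:norm}
\|h\|^2=\frac1{2\pi}\iint\frac{(h(u)-h(u'))^2}{(u-u')^2}\,du\,du',\qquad
\im\langle h,k\rangle=\int h\,k'\,du .
\end{equation}
Translations are generated by the positive operator $\mathsf E$ of multiplication by $E$. Let $H^{(1)}(I)$ be the closure of $\cC_0^\infty(I)$. For $c\in\RR$ the subspace $H^{(1)}(c,\infty)$ is standard and equals $H^{(1)}(-\infty,c)'$. Its modular operator $\Delta_c$ is given by \cite{Lo08}
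\begin{equation}\label{eq:BW}
(\Delta_c^{it}h)(u)=h\big(c+e^{2\pi t}(u-c)\big),\qquad
\log\Delta_c=\log\Delta_0+2\pi c\,\mathsf E ,
\end{equation}
the closure of the sum being understood. The coherent state $\omega_h=\omega\circ\operatorname{Ad}W(h)$ has relative entropy \cite{Lo20,CLRR}
\begin{equation}\label{eq:U1ent}
S_{R(H^{(1)}(c,\infty))}(\omega_h\|\omega)=2\pi\int_c^\infty(u-c)\,h'(u)^2\,du .
\end{equation}
Our scalar product is twice that of \cite{DMMR}, which explains the factor $2\pi$.

\subsection{Asymptotically flat spacetimes}

We use the signature $(-,+,+,+)$ and write $d\bn^2$ for the round metric on $\bS$.

\begin{definition}\label{def:af}
A four-dimensional globally hyperbolic spacetime $(M,g)$ is \emph{asymptotically flat} if $M$ is an open subset of a globally hyperbolic spacetime $(\tM,\tg)$ such that:
\begin{enumerate}
\item $I^-(M)\subset M$, and $\tg|_M=\Omega^2g$ with $0<\Omega\in\cC^\infty(M)$;
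\item $\partial M$ contains a null hypersurface $\scri\simeq\RR\times\bS$, near which there are coordinates $(u,\rho,\bn)$ with $\scri=\{\rho=0\}$ and $M=\{\rho>0\}$;
\item the metric induced on $\scri$ is $d\bn^2$, and the generators $\RR\ni u\mapsto(u,0,\bn)$ are future directed, affinely parametrized geodesics.
\end{enumerate}
It has a \emph{regular timelike infinity} if, for some smooth $\varpi>0$, $(\tM,\varpi^2\tg)$ is an open subset of a globally hyperbolic spacetime $(\widehat M,\widehat g)$ in which $M=I^-(i^+)$ and $\partial M=\scri\cup\{i^+\}$ for a point $i^+$.
\end{definition}

Causal sets refer to $\tM$ unless otherwise stated. No field equation is imposed. The second notion includes the spacetimes of \cite{Fr} with a globally hyperbolic extension, as used in \cite{Mo06,Mo08}. It also includes $(\RR^4,\chi^2\eta)$, with $\widehat M$ the future of $i^-$ in the Einstein static universe.

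Let $P=\Box_g-\frac16\mathrm{Scal}_g$, and let $\tP$ be the same operator for $\tg$. On $M$ we have $\tP=\Omega^{-3}\circ P\circ\Omega$. We say that $(M,g)$ has the \emph{Bondi fall-off} if, for all $\psi_0,\psi_1\in\cC^\infty(\scri)$,
\begin{equation}\label{eq:bondi}
\tP(\psi_0+\rho\psi_1)\big|_{\scri}=2\partial_u\psi_1+\Delta_{\bS}\psi_0 .
\end{equation}
A direct computation gives \eqref{eq:bondi}, with $\Omega=\rho=1/r$, for a metric in Bondi--Sachs form which is smooth in $1/r$ and has the usual decay: $\beta,U^A=O(r^{-2})$, $V/r=1+O(r^{-1})$ and $\mathrm{Scal}_g=O(r^{-3})$.

\section{Quantum fields on $\scri$ and on $M$}\label{sec:fields}

\subsection{One particle net on $\scri$}

The boundary one particle space is $\cH=\int^\oplus_{\bS}\cH^{(1)}d\bn$. It contains $\cC_0^\infty(\scri)$ densely. It also contains the real Sobolev space
\[
\cK=H^1\big(\RR;L^2(\bS)\big),\qquad\text{with }\|\psi\|\le\|\psi\|_{\cK}.
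\]
A vector $\xi\in\cH$ is determined by the distribution $\partial_u\xi:h\mapsto\im\langle h,\xi\rangle$. We say that a locally square integrable function $\psi$ \emph{belongs to} $\cH$ if $\partial_u\psi=\partial_u\xi$ for some $\xi\in\cH$, and we then identify the two.

For open $\sS\subset\scri$, let $H(\sS)$ be the closure of $\cC_0^\infty(\sS)$ in $\cH$. A \emph{half-strip} is an open set invariant under positive translations of $u$. Equivalently, it is a set
\[
\sS_C=\{(u,\bn):u>C(\bn)\},\qquad C:\bS\to[-\infty,\infty]\ \text{ upper semicontinuous}.
\]

\begin{lemma}\label{lem:strip}
Let $\sS_C$ be a half-strip.
\begin{itemize}
\item[(a)] $H(\sS_C)=\int_{\bS}^{\oplus_\RR}H^{(1)}(C(\bn),\infty)\,d\bn$.
\item[(b)] A smooth function which belongs to $\cH$ and vanishes outside $\sS_C$ lies in $H(\sS_C)$.
\item[(c)] $\partial_u\cC_0^\infty(\sS_C)$ is dense in $H(\sS_C)$.
\end{itemize}
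\end{lemma}

\begin{proof}
The half-strip is the union of the open rectangles $(c,\infty)\times\{C<c\}$, $c\in\mathbb Q$. By a partition of unity, their subspaces generate $H(\sS_C)$. For rectangles, (a) is proved in \cite[Sect.~4.2]{DMMR}. Countable closed spans commute with direct integrals \cite[Lemma~B.3]{MT}, so (a) follows.

For a function as in (b), almost every fibre has vanishing derivative on $(-\infty,C(\bn))$. It thus lies in $H^{(1)}(-\infty,C(\bn))'=H^{(1)}(C(\bn),\infty)$, and (a) applies.

For (c), let $\psi\in\cC_0^\infty(\sS_C)$ and $\psi_s(u,\bn)=\psi(u-s,\bn)$. Then $\psi-\psi_s=\partial_u\int_0^s\psi_a\,da$, and $\psi_s\to0$ weakly as $s\to+\infty$. Closed real subspaces are weakly closed.
\end{proof}

\subsection{Conformally coupled scalar field on $M$}

Let $\tG$ be the retarded fundamental solution of $\tP$. By the local energy inequality it maps $L^2_{\rm comp}(\tM)$ continuously into $H^1_{\rm loc}(\tM)$. For a function $f$ on $M$, let $\tf$ be $\Omega^{-3}f$ extended by zero. If $\tf\in L^2_{\rm comp}(\tM)$, the \emph{radiation field} of $f$ is the trace
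\[
\Upsilon f=(\tG\tf\,)|_{\scri}\in H^{1/2}_{\rm loc}(\scri),
\]
and it depends continuously on $\tf$. Since $M$ is a past set, $(\tG F)|_M$ depends only on $F|_M$. Together with $\tG\tP\Psi=\Psi$, this gives
\begin{equation}\label{eq:key}
\Upsilon\big(\Omega^3(\tP\Psi)|_M\big)=\Psi|_{\scri},\qquad\Psi\in\cC_0^\infty(\tM).
\end{equation}

We call $(M,g)$ \emph{admissible} if $\Upsilon$ maps $\cC_0^\infty(M)$ into $\cH$ and
\begin{equation}\label{eq:sympl}
2\im\langle\Upsilon f,\Upsilon f'\rangle=\int_Mf\,(G_{\rm ret}-G_{\rm adv})f'\,d\mathrm{vol}_g,\qquad f,f'\in\cC_0^\infty(M),
\end{equation}
where $G_{\rm ret}$, $G_{\rm adv}$ are the fundamental solutions of $P$. This says that $f\mapsto W(\Upsilon f)$ represents the Weyl algebra of $M$, so that $\omega$ induces a bulk state $\omega_M$. For open $\sO\subset M$ we put
\[
N(\sO)=\overline{\Upsilon\,\cC_0^\infty(\sO)}\subset\cH,\qquad\cA(\sO)=R(N(\sO)).
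\]

\begin{definition}\label{def:F}
Let $p\ge3$, and let $K\subset M\cup\scri$ be compact. We denote by $\cX_p(K)$ the Fr\'echet space of those $f\in\cC^\infty(M)$, supported in $K$, for which all the functions
\[
\rho^{3-p}(\rho\partial_\rho)^i\partial_u^j\nabla_{\bS}^k\tf
\]
are bounded near $\scri$. We say that $(\mathrm F_p)$ holds if $\Upsilon f\in\cH$ for all $K$ and all $f\in\cX_p(K)$.
\end{definition}

When $\Omega=\rho=1/r$, these are the sources of order $r^{-p}$. Note that $\|\Upsilon f\|^2$ is the mean particle number of the emitted coherent state.

The next estimate is of the type used in \cite{GW}. Admissibility in this setting goes back to \cite{Mo06}.

\begin{proposition}\label{prop:regular}
A spacetime with a regular timelike infinity is admissible and satisfies $(\mathrm F_3)$. More precisely, $\|\Upsilon f\|_{\cK}\le c_K\|\tf\|_{L^2}$ for $f\in\cX_3(K)$.
\end{proposition}

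\begin{proof}
By cutting off near $\scri$, it suffices to consider $f\in\cC_0^\infty(M)$ supported in $K$. Let $\phi$ be the retarded solution on $(\widehat M,\widehat g)$ with source $\varpi^{-3}\tf$, so that $\psi=\Upsilon f=\varpi\phi|_{\scri}$. The set $Q=J^+(K)\cap J^-(i^+)$ is compact in $\widehat M$.

Near $i^+$ we parametrize $\scri$ by $\exp_{i^+}(-s(1,\boldsymbol m))$, with $0<s\le s_0$ and $\boldsymbol m\in\bS$. The label $\bn$ of a generator is a diffeomorphic function of $\boldsymbol m$. The metric induced by $\widehat g$ is $s^2$ times a family of Riemannian metrics on $\bS$ which is smooth up to $s=0$. It also equals $\varpi^2d\bn^2$. Hence $\varpi/s$ is smooth and positive on $[0,s_0]\times\bS$. The two affine parameters are related by $du=-c(\boldsymbol m)\varpi^{-2}ds$, with $c$ smooth and positive. Therefore, on this portion of $\scri$,
\begin{equation}\label{eq:hardy}
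\int\big(\psi^2+(\partial_u\psi)^2\big)du\,d\bn
\lesssim\int\big(\phi^2+s^2(\partial_s\phi)^2\big)ds\,d\boldsymbol m
\lesssim\int\big(\phi^2+(\partial_s\phi)^2\big)s^2ds\,d\boldsymbol m ,
\end{equation}
where the last step is Hardy's inequality. The right hand side is dominated by the flux through the cone of the energy current of $\phi$, with a unit mass term included. So is the left hand integral over the remaining, compact, portion of $Q\cap\scri$. The energy inequality on $Q$ bounds this flux by a constant times $\|\tf\|_{L^2}^2$.

Finally, apply Green's identity on $Q$ to the retarded solutions of $f$ and $f'$. It identifies the right hand side of \eqref{eq:sympl} with $\int_{\scri}(\psi\,\partial_u\psi'-\psi'\partial_u\psi)\,du\,d\bn$, where $\psi'=\Upsilon f'$. By \eqref{eq:norm}, this is the left hand side.
\end{proof}

\section{Modular Hamiltonian and QNEC for future sets}\label{sec:main}

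\subsection{Regions in $M$ and $\scri$}

\begin{definition}\label{def:regions}
An open set $\sO\subset M$ is a \emph{future set} if $I^+(\sO)\cap M=\sO$. Its \emph{shadow} is $I^+(\sO)\cap\scri$. The \emph{deformed cone} of $C\in\cC^0(\bS)$ is
\[
\sV_C=\{x\in M:J^+(x)\cap\scri\subset\sS_C\}.
\]
\end{definition}

Shadows are half-strips. On $(\RR^4,\chi^2\eta)$, the sets $\sV_C$ are the deformed cones of \cite[Sect.~4.4]{DMMR}.

\begin{lemma}\label{lem:causal}
(a) If $K\subset\tM$ is compact, then $u$ is bounded below on $J^+(K)\cap\scri$.

(b) $\sV_C$ is an open future set with shadow $\sS_C$.
\end{lemma}

\begin{proof}
If (a) failed, the closed set $J^+(K)$ would contain a whole generator, since $\bS$ is compact. For a point $y$ of this generator, a past inextendible geodesic would then lie in the compact set $J^+(K)\cap J^-(y)$. This is impossible.

For (b), let $\Gamma\subset\scri$ be the graph of $C$. It is compact and $\sV_C=M\setminus J^-(\Gamma)$. Thus $\sV_C$ is an open future set, with shadow contained in $\sS_C$. Let $y\in\sS_C$, and suppose that a future directed causal curve runs from $y$ to $z\in\Gamma$. Continue it along the generator through $z$. Since $\partial M$ is achronal, the result is an unbroken null geodesic. So $y$ precedes $z$ on that generator, contradicting $y\in\sS_C$. Hence $y\notin J^-(\Gamma)$, and the points of $I^-(y)\subset M$ close to $y$ lie in $\sV_C$.
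\end{proof}

\subsection{Modular Hamiltonian}

\begin{theorem}\label{thm:main}
Let $(M,g)$ be asymptotically flat. Assume either $(\mathrm F_3)$, or $(\mathrm F_4)$ and the Bondi fall-off. Then every open future set $\sO$, with shadow $\sS_C$, satisfies
\begin{equation}\label{eq:main}
N(\sO)=H(\sS_C).
\end{equation}
This subspace is standard if and only if $C$ is finite almost everywhere. In that case
\begin{equation}\label{eq:modham}
\begin{gathered}
\log\Delta_{N(\sO)}=\int^\oplus_{\bS}\big(\log\Delta_0+2\pi C(\bn)\,\mathsf E\big)\,d\bn,\\
(\Delta_{N(\sO)}^{it}\psi)(u,\bn)=\psi\big(C(\bn)+e^{2\pi t}(u-C(\bn)),\bn\big).
\end{gathered}
\end{equation}
If $\sO_2\subset\sO_1$ are two such sets, then $N(\sO_2)\subset N(\sO_1)$ is half-sided modular.
\end{theorem}

\begin{proof}
For $f\in\cC_0^\infty(\sO)$, the function $\Upsilon f$ is smooth, belongs to $\cH$, and vanishes outside $J^+(\sO)=I^+(\sO)$. Lemma~\ref{lem:strip}(b) gives $N(\sO)\subset H(\sS_C)$.

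By Lemma~\ref{lem:strip}(c), it remains to show that $\partial_uh\in N(\sO)$ for $h\in\cC_0^\infty(\sS_C)$. Fix $\chi\in\cC_0^\infty(\RR)$ equal to $1$ near $0$, and set
\[
\Psi=\chi(\rho/\rho_0)\Big(\partial_uh-\frac\rho2\,\Delta_{\bS}h\Big),\qquad f=\Omega^3(\tP\Psi)|_M .
\]
Since $I^+(\sO)$ is an open neighbourhood of $\supp h$ in $\tM$, we have $\Psi\in\cC_0^\infty(I^+(\sO))$ for small $\rho_0$. By \eqref{eq:key}, $\Upsilon f=\partial_uh$.

Let $K=\supp\Psi\cap\{\rho\ge0\}$. As $\tP\Psi$ is smooth, $f\in\cX_3(K)$. Under \eqref{eq:bondi}, $\tP\Psi$ vanishes on $\scri$, so $f\in\cX_4(K)$. Let $p=3$ or $p=4$ according to the hypothesis. The map $\Upsilon:\cX_p(K)\to\cH$ has closed graph, because $f\mapsto\partial_u\Upsilon f$ is continuous with values in distributions. It is therefore continuous.

Now let $f_\epsilon=(1-\chi(\rho/\epsilon))f$. These functions have compact support in $I^+(\sO)\cap M=\sO$. They form a bounded family in $\cX_p(K)$, since each $(\rho\partial_\rho)^i\chi(\rho/\epsilon)$ is bounded uniformly in $\epsilon$. Hence the vectors $\Upsilon f_\epsilon\in N(\sO)$ are bounded in $\cH$. Moreover $\tf_\epsilon\to\tf$ in $L^2$, so $\Upsilon f_\epsilon\to\partial_uh$ as distributions. It follows that $\Upsilon f_\epsilon\to\partial_uh$ weakly in $\cH$, which proves \eqref{eq:main}.

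By Lemma~\ref{lem:strip}(a), $H(\sS_C)$ is standard exactly when almost all its fibres are, and then its modular operator decomposes \cite[App.~A]{DMMR}. Thus \eqref{eq:modham} follows from \eqref{eq:BW}. Finally, if $C_1\le C_2$, a dilation by $e^{2\pi t}\ge1$ about $C_1(\bn)$ maps $(C_2(\bn),\infty)$ into itself.
\end{proof}

Taking $\sO=M$ gives $N(M)=\cH$. In the admissible case, the Fock representation is therefore the GNS representation of $\omega_M$.

\begin{corollary}\label{cor:friedrich}
On every spacetime with a regular timelike infinity, \eqref{eq:main} holds for all open future sets. Formula \eqref{eq:modham} holds for all deformed cones and for all light cones $I^+(x)\cap M$, $x\in M$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Proposition~\ref{prop:regular} and Lemma~\ref{lem:causal}. The cut of a light cone is bounded below by Lemma~\ref{lem:causal}(a). It is bounded above because the future of $x$ in $\widehat M$ is a neighbourhood of $i^+$.
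\end{proof}

\subsection{Relative entropy and QNEC}

We use the following theorem of Faulkner \cite[Thm.~1]{Fa}, which completes \cite{CF,HL}. Let $\cA$ be a von Neumann algebra with a cyclic and separating unit vector, defining a state $\omega$. Let $U$ be a one parameter unitary group with positive generator, which fixes this vector and satisfies $U(t)\cA U(t)^*\subset\cA$ for $t\ge0$. Then $t\mapsto S_{U(t)\cA U(t)^*}(\varphi\|\omega)\in[0,\infty]$ is convex for every normal state $\varphi$ of the algebra of all bounded operators.

\begin{corollary}\label{cor:qnec}
Let $(M,g)$ be admissible and as in Theorem~\ref{thm:main}, and let $C,A\in\cC^0(\bS)$ with $A\ge0$. For $f\in\cC_0^\infty(M)$,
\begin{equation}\label{eq:entropy}
S_{\cA(\sV_C)}(\omega_{\Upsilon f}\|\omega_M)=2\pi\int_{\sS_C}(u-C(\bn))\,(\partial_u\Upsilon f)^2\,du\,d\bn .
\end{equation}
For every normal state $\varphi$ of the Fock representation, $t\mapsto S_{\cA(\sV_{C+tA})}(\varphi\|\omega_M)$ is convex.
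\end{corollary}

\begin{proof}
We have $\cA(\sV_C)=R(H(\sS_C))$. The relative entropy of a coherent state is the integral of those of its fibres \cite[Lemma~5.1]{MTW}, so \eqref{eq:U1ent} gives \eqref{eq:entropy}. The second quantization of $\int^\oplus e^{itA(\bn)\mathsf E}d\bn$ has positive generator, fixes the vacuum and carries $\cA(\sV_C)$ onto $\cA(\sV_{C+tA})$. Faulkner's theorem applies to it.
\end{proof}

\section{The Unruh state on Kerr spacetime}\label{sec:kerr}

\subsection{Geometry and fields}

Consider a Kerr black hole of mass $\mathsf m$ and rotation parameter $|a|<\mathsf m$, with horizon radius $r_+$, surface gravity $\kappa$ and angular velocity $\Omega_H$. Schwarzschild spacetime is the case $a=0$. The Kruskal manifold, bounded by the inner horizons, is globally hyperbolic \cite[App.~C]{GHW}. We use coordinates $(U,V,\bn)$ on it, where $\bn$ has the corotating azimuth $\varphi-\Omega_Ht$. The exterior region is $\{U<0<V\}$. Set
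\[
M=\{U<0\},\qquad\hor=\{U=0\}\simeq\RR\times\bS .
\]
Thus $M$ is the time reverse of the exterior together with the black hole interior. We reverse time only in order to keep the conventions of the previous sections. The coordinate $V$ is an affine parameter on $\hor$, and it plays there the role of $u$.

To obtain $\tM$, we take $\Omega=1$ near $\hor$ and $\Omega=\rho=1/r$ far out in the exterior. In outgoing Kerr coordinates we attach a collar $-\delta<\rho\le0$ to the Kruskal manifold. We extend $\rho^2g$ independently of $u$, so that $u-c\rho$ is a temporal function for $|\rho|<\delta$ and $-\rho$ is one for $\rho<-\delta/2$. For $c>a^2/2$ and small $\delta$, this is achieved by lowering $\tg^{\rho\rho}$ by $O(\delta^2)$ in $\rho<0$. Causal curves do not return from $\rho\le0$. A causal curve from a given point to a given point of the collar therefore stays in a fixed compact subset of the Kruskal manifold until it last meets $\rho=\delta/2$, and afterwards in a fixed compact slab. Hence $\tM$ is globally hyperbolic.

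An open future set now has two shadows, $\sS_C\subset\scri$ and $\sS_D\subset\hor$. The proof of Lemma~\ref{lem:causal} applies unchanged to $\scri\cup\hor$. In particular, for $C,D\in\cC^0(\bS)$,
\[
\sV_{C,D}=\{x\in M:J^+(x)\cap\scri\subset\sS_C,\ J^+(x)\cap\hor\subset\sS_D\}
\]
is an open future set with shadows $\sS_C$ and $\sS_D$.

We need two known results. First, the map
\[
\Upsilon_{\rm U}f=\big(\Upsilon f,\ (r_+^2+a^2)^{1/2}(\tG\tf\,)|_{\hor}\big)
\]
sends $\cC_0^\infty(M)$ into $\cH\oplus\cH$ and satisfies \eqref{eq:sympl}. The induced state is the Unruh state. See \cite{DMP11} for $a=0$, and the spin zero case of \cite{HK} for $|a|<\mathsf m$. We write $N_{\rm U}(\sO)$ for the closure of $\Upsilon_{\rm U}\,\cC_0^\infty(\sO)$.

Second, let $t^*$ be the Kerr-star time on $\{U\le0<V\}$, which equals $t$ for large $r$, and let $v=\log V$. For a solution with smooth, compactly supported data on $\{t^*=\tau\}$, the fluxes through $\scri$ and $\hor\cap\{t^*\ge\tau\}$ are bounded by a constant times the non-degenerate energy of the data \cite[Thm.~3.1]{DRS16}, \cite[Sect.~2.3.1]{DRS18}. By stationarity and Duhamel's formula, every test function $f$ supported in the exterior satisfies
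\begin{equation}\label{eq:flux}
\|\Upsilon_{\rm U}f\|_{\rm en}\le c\int_\RR\|f\|_{L^2(\{t^*=\tau\})}\,d\tau,
\end{equation}
where
\[
\|(\psi,h)\|_{\rm en}^2=\int(\partial_u\psi)^2du\,d\bn+\int(\partial_vh)^2dv\,d\bn .
\]

\subsection{Modular Hamiltonian}

\begin{theorem}\label{thm:kerr}
Let $|a|<\mathsf m$. Every open future set $\sO\subset M$, with shadows $\sS_C\subset\scri$ and $\sS_D\subset\hor$, satisfies
\[
N_{\rm U}(\sO)=H(\sS_C)\oplus H(\sS_D).
\]
If $C$ and $D$ are finite almost everywhere, in particular if $\sO=\sV_{C,D}$, then
\[
\log\Delta_{N_{\rm U}(\sO)}=\int^\oplus_{\bS}\big(\log\Delta_0+2\pi C(\bn)\mathsf E\big)d\bn\ \oplus\int^\oplus_{\bS}\big(\log\Delta_0+2\pi D(\bn)\mathsf E\big)d\bn .
\]
\end{theorem}

\begin{proof}
The inclusion $\subset$ and the formula for $\log\Delta$ are obtained as in Theorem~\ref{thm:main}. For the converse inclusion, let $\xi\in\cC_0^\infty(\sS_C)\oplus\cC_0^\infty(\sS_D)$. As in \eqref{eq:key}, $\xi=\Upsilon_{\rm U}f$ with $f=\Omega^3(\tP\Psi)|_M$, where $\Psi\in\cC_0^\infty(I^+(\sO))$ is supported as close to $\supp\xi$ as we wish. Multiply $f$ by cutoffs with values in $[0,1]$, which vanish near $\scri\cup\hor$ and tend to $1$ pointwise on $M$. This gives $f_\epsilon\in\cC_0^\infty(\sO)$ with
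\begin{equation}\label{eq:local}
\Upsilon_{\rm U}f_\epsilon\to\xi\quad\text{in }H^{1/2}_{\rm loc}(\scri\cup\hor).
\end{equation}

\emph{Step 1. The horizon component of $\xi$ is supported in $V>0$.} We may take $f$ supported in the exterior. Near $\hor$ it is bounded and confined to a bounded interval of $t^*$. Near $\scri$ it is $O(r^{-3})$ and confined to a bounded interval of $u$. So $\|f\|_{L^2(\{t^*=\tau\})}$ is bounded, vanishes for $\tau\ll0$, and is $O(\tau^{-2})$ as $\tau\to\infty$. By \eqref{eq:flux} and dominated convergence, $\Upsilon_{\rm U}f_\epsilon$ is Cauchy for $\|\cdot\|_{\rm en}$. By \eqref{eq:local}, its limit is $\xi$.

The energy norm does not control the norm of $\cH\oplus\cH$, so we take differences. Let $s$ be a positive integer multiple of $2\pi/|\Omega_H|$, or any positive number if $a=0$. The flows of $\partial_t$ and of $\partial_t+\Omega_H\partial_\varphi$ at time $s$ are the same isometry $\vartheta_s$. In the exterior, the first field is future timelike near $\scri$, and the second is future timelike near $\hor$. For $\supp\Psi$ thin enough, $\vartheta_s$ thus moves every point of $\supp f$ into its chronological future, and hence into $\sO$. Consequently
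\[
(1-\vartheta_{s*})\Upsilon_{\rm U}f_\epsilon\in N_{\rm U}(\sO).
\]

On the boundary, $\vartheta_s$ acts by $u\mapsto u+s$ and $v\mapsto v+\kappa s$. Therefore $1-\vartheta_{s*}$ is bounded from the energy norm to the norm of $\cK\oplus\cK$, taken in the variables $u$ and $v$. The latter dominates the norm of $\cH\oplus\cH$. Indeed, for $h$ supported in $V>0$, the substitution $V=e^v$ in \eqref{eq:norm} gives
\[
2\pi\|h\|^2=\iint\frac{(h(v)-h(v'))^2}{4\sinh^2\frac{v-v'}2}\,dv\,dv'+2\int h^2dv\lesssim\int\big(h^2+(\partial_vh)^2\big)dv .
\]
Hence $\xi-\vartheta_{s*}\xi\in N_{\rm U}(\sO)$. As $s\to\infty$, the vectors $\vartheta_{s*}\xi$ have constant norm and their supports leave every compact set. They tend weakly to zero, so $\xi\in N_{\rm U}(\sO)$. We have shown that
\begin{equation}\label{eq:step1}
H(\sS_C)\oplus H(\sS_D\cap\{V>0\})\subset N_{\rm U}(\sO).
\end{equation}

\emph{Step 2. $\xi=(0,h)$ with arbitrary $h\in\cC_0^\infty(\sS_D)$.} Let $\theta(V)$ be smooth, zero for large $V$, and equal to $1$ for $V\le1$ and on $\supp h$. Let $h_\epsilon$ be the horizon component of $\Upsilon_{\rm U}f_\epsilon$. By Lemma~\ref{lem:causal}(a), the smooth functions $\theta h_\epsilon$ are supported in a fixed compact set. By \eqref{eq:local}, they converge to $h$ in $\cH$. By Lemma~\ref{lem:strip}(b), $\Upsilon_{\rm U}f_\epsilon-(0,\theta h_\epsilon)$ belongs to the left hand side of \eqref{eq:step1}. Thus $(0,\theta h_\epsilon)\in N_{\rm U}(\sO)$, and the same holds for the limit $\xi$.
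\end{proof}

Corollary~\ref{cor:qnec} carries over with the same proof. The relative entropy of a coherent state on $\sV_{C,D}$ is the sum of two integrals of the form \eqref{eq:entropy}. The QNEC holds when both cuts are moved to the future.

\section{Optimality of the decay rate}\label{sec:counter}

\begin{theorem}\label{thm:counter}
There is a spherically symmetric, asymptotically flat spacetime $(\RR^4,g)$ with the following properties.
\begin{itemize}
\item[(a)] It has the Bondi fall-off, it is admissible, and it satisfies $(\mathrm F_p)$ for every $p>4$.
\item[(b)] $N(\sO)\subsetneq H(I^+(\sO)\cap\scri)$ for every non-empty open future set $\sO$. There is no deformed cone for which $N(\sV_C)$ is standard with modular operator \eqref{eq:modham}.
\end{itemize}
\end{theorem}

The mechanism is as follows. A time dependent Bondi mass $m(u)$ produces a tail $t^{-3}$ whose coefficient is proportional to $\int m\,\Upsilon f$. Much later, a temporarily unstable region amplifies this tail. The amplified wave meets a further, weaker variation of the mass, tuned so that it almost cancels the integral. After infinitely many steps, $\int m\,\Upsilon f=0$ for all $f$.

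In this section $r=|\bx|$, $\langle r\rangle=(1+r^2)^{1/2}$, $u=t-r$ and $\rho=1/r$. We take $\Omega=\rho$ for large $r$, and $\partial_\rho$ is taken at fixed $u$. We write $w[t]=(w,\partial_tw)|_t$, and we fix a smooth $\alpha:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$.

\subsection{The building blocks}

\begin{lemma}\label{lem:amp}
There are $L>1$ and a smooth function $\beta(t,r)$, supported in $\{t\ge-L,\ 1/L\le r\le L\}$ and independent of $t$ for $t\ge0$, such that the metric $-dt^2+dr^2+r^2e^{2\beta}d\bn^2$ has the following properties.
\begin{itemize}
\item[(a)] For $t\ge0$ write $P=-\partial_t^2-\mathcal L$. The bottom of the spectrum of $\mathcal L$ is a simple isolated eigenvalue $-\lambda^2$, $\lambda>0$. It has a radial eigenfunction $e_0$ equal to $e^{-\lambda r}/r$ for $r\ge L$.
\item[(b)] The solution $\phi_1$ of $P\phi_1=0$ which equals $1$ for $t\le-L$ satisfies $\langle e_0,\partial_t\phi_1+\lambda\phi_1\rangle_{L^2}\ne0$ at $t=0$.
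\end{itemize}
\end{lemma}

\begin{proof}
For radial $\phi$ and $\psi=re^\beta\phi$, the equation $P\phi=0$ reads, in the coordinates $(t,r)$,
\begin{equation}\label{eq:reduced}
\psi_{tt}-\psi_{rr}+W_\beta\psi=0,\qquad W_\beta=\frac13\Big(\beta_{rr}-\beta_{tt}+\frac{e^{-2\beta}-1}{r^2}\Big).
\end{equation}
Choose $0\le b\in\cC_0^\infty((1,4))$ with $b''\le-60$ on $[2,3]$. There $W_b\le-20<-\pi^2$. Testing with $\sin\pi r$ on $[2,3]$ shows that $\mathcal L$ has negative spectrum for $\beta=b$. The essential spectrum is $[0,\infty)$, and a ground state is simple and positive, hence radial. This gives (a).

Put $\beta_0=\alpha(-t)b(r)$. Let $z$ solve \eqref{eq:reduced} for $\beta_0$, with $z=e^{-\lambda t}re^be_0$ for $t\ge0$. It is a non-zero solution, and $z=e^{-\lambda(t+r)}$ for $r\ge4+|t|$. So $\partial_r(z/r)$ does not vanish identically for $t<-1$. Choose $\beta_1\in\cC_0^\infty(\{t<-1,\,r>0\})$ with $\iint\beta_1r\,\partial_r(z/r)\,dt\,dr\ne0$.

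For $\beta=\beta_0+\epsilon\beta_1$, let $\psi_\epsilon=re^\beta\phi_1$. Up to a factor $4\pi$, the pairing in (b) is
\[
A(\epsilon)=\int_0^\infty(z\,\partial_t\psi_\epsilon-\psi_\epsilon\,\partial_tz)\,dr\Big|_{t=0}
=A(0)-\iint(W_\beta-W_{\beta_0})\,z\,\psi_\epsilon\,dt\,dr .
\]
For $t<-1$ we have $\psi_0=r$ and $z_{tt}=z_{rr}$. Integrating by parts,
\[
A'(0)=-\frac13\iint\Big(\partial_r^2\beta_1-\partial_t^2\beta_1-\frac{2\beta_1}{r^2}\Big)rz\,dt\,dr
=-\frac23\iint\beta_1r\,\partial_r(z/r)\,dt\,dr\ne0 .
\]
Thus $A(\epsilon)\ne0$ for some $\epsilon$, and it only remains to take $L$ large.
\end{proof}

Fix a non-zero $0\le\mu\in\cC_0^\infty((-L-2,-L-1))$ with $|\mu'|\le1$, and let $\zeta(r)=\alpha(L+6-r)$. Given $\tau\in\RR$, $\sigma\ge\tau+2$ and $|\delta|\le1$, a \emph{block} is the tensor
\[
r^2\big(e^{2\beta(t-\tau,r)\alpha(t-\sigma)}-1\big)d\bn^2+\frac{2\delta\,\mu'(u-\sigma)\,\zeta(r)}r\,du^2 .
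\]
The first term, the \emph{amplifier}, lies in $\{r\le L,\ \tau-L\le t\le\sigma+1\}$. The second, the \emph{shell}, lies in $\{r\ge L+5,\ t\ge\sigma+3\}$. Both lie in $\{\tau-2L\le u\le\sigma+1\}$. We consider metrics obtained by adding blocks to $\eta$, where these $u$-intervals are disjoint and contained in $(0,\infty)$.

For such a metric $du$ is null, so $u$ does not decrease along future directed causal curves. For $r\ge L+6$ it is the Vaidya metric with mass $m(u)=\sum_j\delta_j\mu'(u-\sigma_j)$, and
\begin{equation}\label{eq:vaidya}
\tP=2\partial_u\partial_\rho+\partial_\rho\,\rho^2(1-2m\rho)\,\partial_\rho+\Delta_{\bS}-2m\rho .
\end{equation}
In particular \eqref{eq:bondi} holds.

To check Definition~\ref{def:af}, let $v=t+r$, and let $\mathcal T=\arctan u+\arctan v$ be the time of the Einstein static universe. Then
\[
g^{-1}(d\mathcal T,d\mathcal T)=-\frac4{(1+u^2)(1+v^2)}\Big(1+\frac{2m\zeta}r\,\frac{1+u^2}{1+v^2}\Big)<0,
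\]
since $2|m|<r$ and $|u|\le v$ on the shells. Continue each shell slightly beyond $\scri$ and cut it off there. With finitely many blocks, we get a compactly supported perturbation of the Einstein universe for which $\mathcal T$ is still temporal and $\scri$ has the same generators. Taking $\widehat M=I^+(i^-)$, we see that such a metric has a regular timelike infinity. Infinitely many blocks accumulate only at $i^+$. The metric is then asymptotically flat, with $\tM=I^+(i^-)\cap\{\mathcal T<\pi\}$.

For a metric with finitely many blocks, put
\[
\Lambda(f)=\frac1{4\pi}\int_{\scri}m\,\Upsilon f\,du\,d\bn .
\]
Let $Z$ range over the translations, the rotations and the scaling field of $\RR^4$. Near $\scri$ these generate the same module as $\partial_u$, $\rho\partial_\rho$ and the rotations. We set
\[
|f|_p=\sum_{|I|\le k_0}\sup\,\langle r\rangle^p|Z^If| ,
\]
where $k_0$ is the absolute constant in the next lemma, which is proved in Appendix~\ref{app:tail}.

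\begin{lemma}\label{lem:tail}
There is an integer $k_0$ with the following property. Let $g$ have finitely many blocks, let $4<p<5$, and let $K\subset M\cup\scri$ be compact. There is $c$ such that, for all $f\in\cX_p(K)$, we have $|\Lambda(f)|\le c|f|_p$ and the retarded solution $\phi$ of $P\phi=f$ obeys
\begin{align}
\sum_{|\gamma|\le2}\big|\partial_{t,\bx}^\gamma\big(\phi+8\Lambda(f)t^{-3}\big)\big|&\le c\,t^{1-p}|f|_p&&\text{for }r\le L,\ t\ge c,\label{eq:tail1}\\
\sum_{k\le2}\big|(\rho\partial_\rho)^k(r\phi)\big|&\le c\,u^{-1}|f|_p&&\text{for }r\ge1,\ u\ge c.\label{eq:tail2}
\end{align}
\end{lemma}

\subsection{Adding one block}

\begin{proposition}\label{prop:block}
There are arbitrarily small $\delta\ne0$, and for each of them a constant $c(\delta)$, with the following property. Let $g$, $p$, $K$ be as in Lemma~\ref{lem:tail}, and let $\epsilon>0$. One can add to $g$ a block with this $\delta$ and with arbitrarily large $\tau$, so that the new maps $\Upsilon'$, $\Lambda'$ satisfy, for all $f\in\cX_p(K)$,
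\[
|\Lambda'(f)|\le\epsilon|f|_p,\qquad\|\Upsilon'f-\Upsilon f\|_{\cK}\le c(\delta)|\Lambda(f)|+\epsilon|f|_p .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. A model problem.} On $\{t\ge0\}$, let $g^\delta$ be $\eta$ plus one block with $\sigma=0$. It does not depend on $\tau$. Let $P^\delta w=F$, with $F$ supported in the block, and let $\rad w$ be the trace of $rw$ on $\scri$. Uniformly in $\delta$,
\begin{equation}\label{eq:model}
\|\rad w\|_{\cK}\lesssim\|\langle r\rangle w[0]\|_{H^1\oplus L^2}+\sup\,\langle r\rangle^3|F| .
\end{equation}
To see this, pass to the perturbed Einstein universe. The right hand side dominates the $H^1(\mathbb S^3)\oplus L^2(\mathbb S^3)$ norm of the rescaled data and the $L^2$ norm of the rescaled source. The energy inequality bounds the flux through $\scri$, on which $u=\cot s$ and $\varpi=\sin s$ with $0<s<\pi$. We then apply \eqref{eq:hardy} at both ends.

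On the shell, $P^\delta-P^0$ involves only derivatives in $\rho$. In view of \eqref{eq:vaidya},
\begin{equation}\label{eq:shell}
r^3|(P^\delta-P^0)\phi|\lesssim|\delta|\sum_{k\le2}|(\rho\partial_\rho)^k(r\phi)| .
\end{equation}

Let $\Phi_\delta$ solve $P^\delta\Phi_\delta=0$ with $\Phi_\delta[0]=(e_0,\lambda e_0)$, and let $\Psi_\delta=\rad\Phi_\delta\in\cK$. It depends only on $u$. By finite propagation speed, $r\Phi_0=e^{\lambda u}$ for $u<-L$, a region which contains the shell. Applying \eqref{eq:model} and \eqref{eq:shell} to $\Phi_\delta-\Phi_0$ gives $\|\Psi_\delta-\Psi_0\|_{\cK}=O(\delta)$. Hence
\begin{equation}\label{eq:q}
q(\delta):=\delta\int\mu'\,\Psi_\delta\,du=-\delta\lambda\int\mu\,e^{\lambda u}du+O(\delta^2).
\end{equation}

\emph{Step 2. Amplification.} By the spectral theorem, the evolution of $\partial_t^2w+\mathcal Lw=0$ on $H^1\oplus L^2$ is $e^{\lambda t}\Pi+O(e^{\lambda't})$ for $t\ge0$. Here $0<\lambda'<\lambda$, and $\Pi$ is a projection onto the line through $(e_0,\lambda e_0)$. For $t\ge0$, the function $\phi_1-1$ has compactly supported data and solves this equation with a time independent, compactly supported source. By Duhamel's formula,
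\begin{equation}\label{eq:growth}
(\phi_1-1)[T]=a_0e^{\lambda T}(e_0,\lambda e_0)+O(e^{\lambda'T})\quad\text{in }H^1\oplus L^2 .
\end{equation}
We have $a_0\ne0$, because $\langle e_0,\partial_t\phi_1+\lambda\phi_1\rangle$ is a non-zero multiple of $e^{\lambda t}$ by Lemma~\ref{lem:amp}(b).

By \eqref{eq:q}, $a_0q(\delta)>0$ for all small $\delta$ of one sign. Fix such a $\delta$. Given a large $\tau$, add the block with
\begin{equation}\label{eq:tune}
\sigma=\tau+T,\qquad e^{\lambda T}=\frac{\tau^3}{8a_0q(\delta)} .
\end{equation}
In particular $T=O(\log\tau)$. From now on, error terms refer to $\tau\to\infty$ and are uniform over $f\in\cX_p(K)$ with $|f|_p\le1$.

Let $\phi$, $\phi'$ be the retarded solutions with source $f$ for the old and the new metric. Then $w=\phi'-\phi$ is the retarded solution of
\[
P'w=(P-P')\phi .
\]
It is supported in $u\ge\tau-2L$, where only the new block is present. For $t\le\sigma$ the source lies in the amplifier. There, by \eqref{eq:tail1} and $p<5$,
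\[
(P-P')\phi=-8\Lambda(f)\tau^{-3}(P-P')1+O(\tau^{1-p}).
\]
Up to time $\sigma$, the retarded solution with source $(P-P')1$ is $\phi_1(t-\tau,\cdot)-1$. The remainder contributes $O(\tau^{1-p}e^{\lambda T})=O(\tau^{4-p})$ at time $\sigma$. This tends to zero because $p>4$. By \eqref{eq:growth} and \eqref{eq:tune}, for some $\nu>0$,
\[
\Big\|w[\sigma]+\frac{\Lambda(f)}{q(\delta)}(e_0,\lambda e_0)\Big\|_{H^1\oplus L^2}=O(\tau^{-\nu}).
\]
Now $w[\sigma]$ is supported in $r\le T+2L=O(\log\tau)$, and $e_0$ decays exponentially. So this norm still tends to zero after inserting the weight $\langle r\rangle$.

\emph{Step 3. Cancellation.} For $t\ge\sigma$, Lemma~\ref{lem:tail} and \eqref{eq:shell} give $\sup\langle r\rangle^3|(P-P')\phi|=O(\tau^{-1})$. Apply \eqref{eq:model} to $w(t+\sigma,\cdot)+q(\delta)^{-1}\Lambda(f)\Phi_\delta$. We obtain
\begin{equation}\label{eq:output}
\Big\|\Upsilon'f-\Upsilon f+\frac{\Lambda(f)}{q(\delta)}\,\Psi_\delta(\cdot-\sigma)\Big\|_{\cK}=o(1).
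\end{equation}
This is the second inequality, with $c(\delta)=\|\Psi_\delta\|_{\cK}/|q(\delta)|$.

On the support of the old mass function, $\Upsilon'f=\Upsilon f$. On the new shell, $\Upsilon f=O(\tau^{-1})$ by \eqref{eq:tail2}. Therefore \eqref{eq:output} and the definition of $q$ give
\[
\Lambda'(f)=\Lambda(f)+\frac\delta{4\pi}\int_{\scri}\mu'(u-\sigma)\,\Upsilon'f\,du\,d\bn
=\Lambda(f)-\frac{\Lambda(f)}{q(\delta)}\,q(\delta)+o(1)=o(1).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

For $j\ge1$, choose $\delta_j$ as in Proposition~\ref{prop:block} with $|\delta_j|\le2^{-j}$. Let $K_j$ be a compact exhaustion of $M\cup\scri$, and put
\[
p_j=4+\frac1{j+1},\qquad\epsilon_j=\frac{2^{-j}}{1+c(\delta_{j+1})}.
\]
Start from $g_0=\eta$. Obtain $g_j$ from $g_{j-1}$ by Proposition~\ref{prop:block}, with the data $\delta_j,p_j,K_j,\epsilon_j$. Let $\Upsilon_j$, $\Lambda_j$ be the maps of $g_j$, and let $g$ be the metric with all the blocks. We have seen that $g$ is asymptotically flat and has the Bondi fall-off.

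Let $f\in\cX_p(K)$ with $p>4$. For large $j$ we have $K\subset K_j$ and $|f|_{p_j}\le|f|_p$. Hence
\begin{equation}\label{eq:iterate}
|\Lambda_j(f)|\le\epsilon_j|f|_p,\qquad
\|\Upsilon_{j+1}f-\Upsilon_jf\|_{\cK}\le\big(c(\delta_{j+1})\epsilon_j+\epsilon_{j+1}\big)|f|_p\le2^{1-j}|f|_p .
\end{equation}
By Proposition~\ref{prop:regular}, each $\Upsilon_jf$ lies in $\cK$, so this sequence converges in $\cK$. By causality, $\Upsilon f=\Upsilon_jf$ for $u<\tau_{j+1}-2L$. The limit is therefore $\Upsilon f$, and $(\mathrm F_p)$ holds.

Each $g_j$ satisfies \eqref{eq:sympl}. For fixed test functions and large $j$, the right hand side is the same for $g_j$ and for $g$. Passing to the limit shows that $g$ is admissible. This proves (a).

For (b), let $\xi=\sum_j\delta_j\,\mu(u-\sigma_j)$. Then $\xi\in\cK\subset\cH$ and $\partial_u\xi=m$. By \eqref{eq:iterate},
\[
\im\langle\Upsilon f,\xi\rangle=\int_{\scri}m\,\Upsilon f\,du\,d\bn=4\pi\lim_{j\to\infty}\Lambda_j(f)=0,\qquad f\in\cC_0^\infty(M).
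\]
Thus $\xi\in N(\sO)'$ for every $\sO$. A non-empty open future set has a non-empty shadow $\sS_C$, since outgoing radial null geodesics reach $\scri$. As $m$ takes non-zero values at arbitrarily late times, $\xi\notin H(\sS_C)'$. So the inclusion $N(\sO)\subset H(\sS_C)$ given by Lemma~\ref{lem:strip}(b) is strict.

Finally, if $N(\sV_C)$ were standard with modular operator \eqref{eq:modham}, it would be invariant under the modular group of $H(\sS_C)$. This contradicts \eqref{eq:takesaki}.\qed

\section{Outlook}

The identification of a deformed cone with its shadow requires neither conformal flatness nor Huygens' principle, and it persists in the presence of a rotating black hole. It does require some control of late time propagation. Among admissible spacetimes with the Bondi fall-off, $(\mathrm F_p)$ implies \eqref{eq:intro} exactly when $p\le4$.

The metric of Theorem~\ref{thm:counter} is not a vacuum solution, and its Bondi mass changes sign. We do not know whether admissibility alone suffices under the vacuum Einstein equations or under an energy condition. It would also be natural to treat Maxwell and Dirac fields, for which Equation \eqref{eq:key} has to be reconciled with the constraints on characteristic data.

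\appendix

\section{Late time tails}\label{app:tail}

We prove Lemma~\ref{lem:tail}. Each estimate below uses a number of derivatives of $f$ which does not depend on $g$, $p$ or $K$. The largest of these numbers is $k_0$, and all bounds are proportional to $|f|_p$.

\medskip\noindent\emph{Expansion at $\scri$.}
Let $\psi=\tG\tf$, so that $\psi=r\phi$ for large $r$. Let $\mathcal V$ be the Lie algebra of smooth vector fields on $\tM$ tangent to $\scri$. By \eqref{eq:vaidya}, $\tP=2\partial_u\partial_\rho+Q$ near $\scri$, where $Q$ is a polynomial of degree two in $\mathcal V$ with smooth coefficients.

We first use the usual argument for conormal regularity, cf.\ \cite{MR}. For $Y\in\mathcal V$, the commutator $[\tP,Y]$ lies in $\mathrm{Diff}^1\cdot\mathcal V+\mathrm{Diff}^1$. Let $Y$ run through a finite set of generators. Then the functions $Y^I\psi$, $|I|\le k$, solve a wave system with principal part $\tP$, with first order couplings and with sources $Y^I\tf\in L^2$. They vanish in the past, so they all lie in $H^1_{\rm loc}$. By Sobolev embedding in $(u,\bn)$ and in $\rho$, they are all locally bounded. In particular $|\Lambda(f)|\le c|f|_p$.

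Write $O_b(\rho^c)$ for a function which is $O(\rho^c)$ together with its $\mathcal V$-derivatives, locally uniformly in $u$. We know that $\psi=O_b(1)$ and $\tf=O_b(\rho^{p-3})$, where $1<p-3<2$. Since $\psi$ vanishes for $u\ll0$,
\[
\partial_\rho\psi=\frac12\int_{-\infty}^u(\tf-Q\psi)\,du' .
\]
The operator $Q$ preserves smooth functions and each class $O_b(\rho^c)$. Integrating in $\rho$ and iterating, we obtain first $\psi=\psi_0+O_b(\rho)$, then $\psi=\psi_0+\rho\psi_1+O_b(\rho^2)$, and finally
\begin{equation}\label{eq:expansion}
\partial_\rho\psi=\psi_1+2\rho\psi_2+O_b(\rho^{p-3}),
\end{equation}
with smooth coefficients $\psi_i(u,\bn)$ and $\psi_0=\Upsilon f$. The terms of order $\rho^0$ and $\rho^1$ in the equation are
\[
2\partial_u\psi_1+\Delta_{\bS}\psi_0=0,\qquad4\partial_u\psi_2+(\Delta_{\bS}+2)\psi_1-2m\psi_0=0 .
\]
Choose $u_*$ so that $K$ and all the blocks lie in $u<u_*$. Denoting spherical means by a bar, we conclude that
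\begin{equation}\label{eq:charges}
\overline{\psi_1}=0,\qquad\overline{\psi_2}=\tfrac12\Lambda(f)\qquad\text{for }u\ge u_* .
\end{equation}

\medskip\noindent\emph{Propagation in the flat region.}
Let $\theta(u)$ increase smoothly from $0$ to $1$ on $[u_*+1,u_*+2]$. The distribution $\Box_\eta(\theta\phi)$ is supported where $u\in\supp\theta'$, and it equals $2\rho^3\theta'\partial_\rho\psi$ for large $r$. If $t-|\bx|$ is large, the past light cone of $(t,\bx)$ meets this support only at large $r$. The retarded kernel of $\Box_\eta$ is $-\frac1{2\pi}\delta\big((t-t')^2-|\bx-\bx'|^2\big)$ for $t'<t$. Integrating out the radial variable gives
\begin{equation}\label{eq:kirchhoff}
\phi(t,\bx)=-\frac1\pi\int\frac{\theta'(u')}{D}\,(\partial_\rho\psi)(u',\rho_*,\bn)\,du'\,d\bn ,
\end{equation}
where
\[
D=(t-u')^2-|\bx|^2,\qquad\rho_*=\frac{2(t-u'-\bx\cdot\bn)}D .
\]

For $|\bx|\le L$, insert \eqref{eq:expansion} into \eqref{eq:kirchhoff}. The term $\psi_1$ drops out by \eqref{eq:charges}, because $D$ does not depend on $\bn$. Since $2\rho_*/D=4t^{-3}+O(t^{-4})$, the term $\psi_2$ contributes $-8\Lambda(f)t^{-3}+O(t^{-4})$. The remainder contributes $O(t^{1-p})$. The derivatives of $\log D$ and $\log\rho_*$ in $(t,\bx)$ are bounded, so these error bounds persist under differentiation. This proves \eqref{eq:tail1}.

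For $\bx=r\boldsymbol m$ and $y=u-u'$, we have $D=y(y+2r)$ and $\rho_*=2\big(y+r(1-\boldsymbol m\cdot\bn)\big)/D$. Thus $r/D\le1/(2y)$ and $\rho_*\le2/y$. At fixed $u$, the derivatives of $\log(r/D)$ and $\log\rho_*$ with respect to $r\partial_r$ are bounded. Hence \eqref{eq:tail2} follows from \eqref{eq:kirchhoff} and $\partial_\rho\psi=O_b(1)$.\qed

\end{document}
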